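\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[width=6.25in,height=9.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathrm{U}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Lop}{\mathrm{L}}
\newcommand{\Jet}{\mathcal{P}}

\title{Minimal Root's Embeddings by a Shift in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\citet{Wang} showed that an obstacle problem produces a Root's solution to the Skorokhod embedding problem for arbitrary integrable starting and target distributions, and that the highest admissible obstacle produces a minimal one. We give a short direct proof. The potential of the stopped diffusion, once averaged and shifted in time, can be used as a test function in the obstacle problem, and this identifies it with the solution. The argument uses Tanaka's formula and the definition of a viscosity solution. It needs no earlier embedding theorem, comparison theorem, optimal stopping or time reversal. Minimality follows in a few lines. Finally, we adapt the argument to several marginals.
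\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\nu$ and $\mu$ be integrable probability distributions on $\R$. The embedding problem of \citet{Skorokhod}, posed for a martingale diffusion, reads as follows:
\begin{equation}\tag{SEP}\label{eq:SEP}
\textit{for }\ \dif X_t=\sigma(X_t)\,\dif W_t\ \textit{ and }\ X_0\sim\nu,\ \textit{ find a stopping time $\tau$ with }\ X_\tau\sim\mu .
\end{equation}
Its many solutions are surveyed by \citet{Obloj}. Most of them make the stopped process uniformly integrable. This is possible only if $\nu$ and $\mu$ are in convex order, that is, if $\U^\mu\le\U^\nu$, where
\[
\U^\mu(x):=-\int_\R|y-x|\,\mu(\dif y)
\]
is the potential of $\mu$ \citep{Chacon77}. Without convex order, \citet{CoxHobson} and \citet{Cox} replace uniform integrability by a notion due to \citet{Monroe}.

\begin{defn}[Minimal stopping time]
A stopping time $\tau$ is \emph{minimal} if every stopping time $\theta\le\tau$ with $X_\theta\sim X_\tau$ equals $\tau$ almost surely.
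\end{defn}

The embeddings considered here are hitting times, by $(t,X_t)$, of the sets introduced by \citet{Root}. We describe these sets as \citet{Loynes} does, leaving out the points at infinity.

\begin{defn}[Root's barrier]
A \emph{Root's barrier} is a set $\{(t,x):t\ge R(x)\}$, where $R:\R\to[0,\infty]$ is lower semi-continuous.
\end{defn}

For distributions in convex order there is a large literature. Root's existence theorem was generalized by \citet{Rost}, and reproved through optimal transport by \citet{BCH}. \citet{Dupire} and \citet{CoxWang} identified the barrier as the contact set of an obstacle problem. \citet{GOR} obtained existence from the obstacle problem itself, by means of spatial mollification and the stability and comparison theorems for viscosity solutions. \citet{COT} use time reversal for atomic targets, followed by a limiting procedure. \citet{GOZ} treat general Markov processes, starting from Rost's theorem and duality. \citet{BCGH} and \citet{CoxGrass} explain the optimal stopping representation of a given barrier through random walks and a Donsker limit.

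\citet[Thms.\,3.4 and 4.6]{Wang} removed the convex order. For every constant $C$ with $\U^\mu-C\le\U^\nu$, the obstacle $\U^\mu-C$ yields a barrier which embeds $\mu$, and the least such $C$ yields a minimal embedding. The proof applies the theorem of \citet{GOR} on finite horizons and passes to the limit. It also uses optimal stopping, the symmetry of transition densities, and the characterization of minimality in \citet{Cox}.

In this work we prove both theorems directly, the case of convex order included. Let $u$ solve the obstacle problem, and let $v$ be the potential of $X$ stopped at the resulting barrier. The main task is to show that $u=v$. Off the barrier both functions should solve the heat equation of $X$, and on it both should be constant in time. Either property prevents $u-v$, suitably penalized, from having a maximum. The difficulty lies on the boundary between the two regions, which may be very irregular. We avoid it by comparing $u$ with $v$ at slightly different times, which makes the two regions overlap. Averaging $v$ over a short time interval supplies all the smoothness that is needed.

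The theorems are Wang's, and several ingredients of the proof have a history. The closest earlier argument is that of \citet{GOR}, who also compare stopped potentials with viscosity solutions. Lemma~\ref{lem:average} below is a time-averaged form of their Theorem~1, the averages being the classical Steklov averages. That local time stops growing on the barrier is used by \citet{CoxWang}. Displacing a barrier in time is the idea of ``shaking the barrier'' of \citet{Chacon85}; see \citet[Sect.\,4]{GOZ} for this and its later uses. We use it in that form in Section~\ref{sec:multi}. From \citet{Wang} we keep two ideas: the limit of $u$ is affine away from the obstacle, and minimality can be read from expected local times. What we contribute is the direct verification in Lemma~\ref{lem:main} and the short deductions from it.

Section~\ref{sec:prelim} contains the one computation we need. The embedding is constructed in Section~\ref{sec:construction}, and its minimality is proved in Section~\ref{sec:minimal}. Section~\ref{sec:multi}, on which nothing earlier depends, treats several marginals. We do not revisit the optimality results of \citet{Wang}, nor the criterion given there for the minimality of arbitrary embeddings.

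\section{Preliminaries: potentials of stopped diffusions}\label{sec:prelim}

Throughout, the filtration satisfies the usual conditions and $\sigma$ is Lipschitz, hence of linear growth. Since $\nu$ is integrable, the standard moment estimate, applied conditionally on $X_0$, gives $\E\sup_{s\le t}|X_s|<\infty$ for all $t$. So $X$, and every integral of a bounded predictable process against $X$, is a martingale. Stopping times may be infinite, and on $\{\theta=\infty\}$ we read $X_\theta$ as $\lim_{t\to\infty}X_t$ (see Remark~\ref{rmk:finite}).

For a stopping time $\theta$, put
\[
u^\theta(t,x):=-\E\big|X_{t\wedge\theta}-x\big|\quad(t\ge0),\qquad u^\theta(t,x):=\U^\nu(x)\quad(t<0).
\]
This function is continuous, and concave in $x$. In the sense of distributions,
\begin{equation}\label{eq:law}
\partial_{xx}u^\theta(t,\cdot)=-2\,\pb[X_{t\wedge\theta}\in\dif x].
\end{equation}
The local time $L^x$ of $X$ grows only when $X=x$. Tanaka's formula and the occupation formula \citep[Ch.\,VI]{RevuzYor} give, for $t\ge0$ and Borel $\varphi\ge0$,
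\begin{equation}\label{eq:tanaka}
u^\theta(t,x)=\U^\nu(x)-\E\big[L^x_{t\wedge\theta}\big],\qquad
\int_\R\varphi(x)L^x_t\,\dif x=\int_0^t\varphi(X_s)\sigma^2(X_s)\,\dif s .
\end{equation}
In particular, $u^\theta$ is non-increasing in $t$.

We recall the parabolic jets \citep[Sect.\,8]{CIL}. A triple $(a,p,q)$ belongs to $\Jet^+w(t,x)$ if, as $(s,y)\to(t,x)$,
\[
w(s,y)\le w(t,x)+a(s-t)+p(y-x)+\tfrac12q(y-x)^2+o\big(|s-t|+|y-x|^2\big).
\]
It belongs to $\Jet^-w(t,x)$ if the reverse inequality holds. Finally, for $h>0$ we write
\[
\A_hw(t,x):=\frac1{2h}\int_{t-h}^{t+h}w(s,x)\,\dif s .
\]

\begin{lem}\label{lem:average}
Let $\theta$ be a stopping time, $t>h>0$ and $w=\A_hu^\theta$.
\begin{enumerate}
\item[i)] On the open set $\{\sigma\ne0\}$, in the sense of distributions,
\[
\partial_{xx}w(t,\cdot)=\frac{2\,\partial_tw(t,\cdot)}{\sigma^2}-\kappa,\qquad\text{where}\quad
\kappa(\dif x):=\frac1h\int_{t-h}^{t+h}\pb[X_\theta\in\dif x,\ \theta\le s]\,\dif s .
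\]
\item[ii)] For every $x$ there is $(a,p,q)\in\Jet^+w(t,x)$ with $a=\frac12\sigma^2(x)q$. If $\sigma(x)\neq0$ and $\kappa$ vanishes near $x$, this triple can be taken in $\Jet^-w(t,x)$ as well.
\end{enumerate}
\end{lem}

\begin{proof}
The derivative $\partial_tw=[u^\theta(t+h,\cdot)-u^\theta(t-h,\cdot)]/2h$ is jointly continuous and non-positive. By \eqref{eq:tanaka},
\begin{equation}\label{eq:occupation}
-2\,\partial_tw(t,y)\,\dif y=\frac{\sigma^2(y)}h\int_{t-h}^{t+h}\pb[X_s\in\dif y,\ s<\theta]\,\dif s .
\end{equation}
To get i), average \eqref{eq:law} in time and split the probability according to whether $s<\theta$.

For ii), let $a:=\partial_tw(t,x)$. Continuity of $\partial_tw$ gives $w(s,y)=w(t,y)+a(s-t)+o(|s-t|)$ as $(s,y)\to(t,x)$, so it suffices to expand $w(t,\cdot)$ at $x$.

Suppose $\sigma(x)\ne0$. By i), near $x$ the function $w(t,\cdot)$ is the sum of a $C^2$ function, whose second derivative at $x$ is $q:=2a/\sigma^2(x)$, and a concave function with second derivative $-\kappa$. The latter lies below a tangent line at $x$, and is affine if $\kappa$ vanishes near $x$. Both claims follow.

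Suppose $\sigma(x)=0$. Then $\sigma^2(y)/(y-x)^2$ is bounded, so $\partial_tw(t,y)/(y-x)^2$ is integrable in $y$ by \eqref{eq:occupation}. By continuity, $a=0$. Take $q=0$, and for $p$ a supergradient of the concave function $w(t,\cdot)$.
\end{proof}

\section{Construction of Root's embeddings}\label{sec:construction}

We work under the hypotheses of \citet[Sect.\,3]{Wang}. Let
\begin{equation}\label{eq:setting}
u_0:=\U^\nu,\qquad \bar u:=\U^\mu-C,\qquad\text{where}\quad C\ge C^*:=\sup\nolimits_\R\,(\U^\mu-\U^\nu),
\end{equation}
so that $u_0-\bar u$ is non-negative and bounded. Assume that
\begin{equation}\label{eq:sigma}
\sigma\ \text{ is Lipschitz on }\R,\qquad \sigma>0\ \text{ on }\ \{u_0>\bar u\}.
\end{equation}
With $\Lop:=\partial_t-\frac12\sigma^2\partial_{xx}$, the obstacle problem is
\begin{equation}\tag{OBS}\label{eq:OBS}
\min\{\Lop u,\ u-\bar u\}=0,\qquad u(0,\cdot)=u_0 .
\end{equation}
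A \emph{viscosity solution} is a continuous function $u\ge\bar u$ on $[0,\infty)\times\R$, of polynomial growth in $x$ locally uniformly in $t$, such that $u(0,\cdot)=u_0$ and, for $t>0$,
\begin{align}
a&\ge\tfrac12\sigma^2(x)q\quad\text{for all }(a,p,q)\in\Jet^-u(t,x),\label{eq:super}\\
a&\le\tfrac12\sigma^2(x)q\quad\text{for all }(a,p,q)\in\Jet^+u(t,x),\ \text{ provided that }u(t,x)>\bar u(x).\label{eq:sub}
\end{align}
Such a solution exists, and is unique, whenever $\sigma$ is Lipschitz and the initial datum and the obstacle are continuous, of polynomial growth and ordered at $t=0$. The obstacle may depend on time. This is \citet[Sect.\,8]{EKPPQ}, with time reversed, and it is the starting point of \citet{Wang} too. We use nothing about $u$ beyond the definition.

Let $u$ be a viscosity solution, and set
\[
D:=\{(t,x):t>0,\ u(t,x)>\bar u(x)\},\qquad \tau_D:=\inf\{t>0:(t,X_t)\notin D\}.
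\]
We do not yet know that $\{u=\bar u\}$ is a barrier, so we begin with the barrier that it generates:
\[
R(x):=\inf\{t\ge0:u(t,x)=\bar u(x)\},\qquad \tau:=\inf\{t>0:t\ge R(X_t)\},\qquad v:=u^\tau .
\]
Since $\{u=\bar u\}$ is closed, $R$ is lower semi-continuous, and the infimum defining it is attained when finite. Three facts are immediate.
\begin{enumerate}
\item[(a)] If $R(x)>0$, then $\sigma(x)>0$. This is \eqref{eq:sigma}.
\item[(b)] $v(\cdot,x)$ is constant on $[R(x),\infty)$. Indeed, $X$ does not visit $x$ between the times $R(x)$ and $\tau$, so \eqref{eq:tanaka} applies.
\item[(c)] For $\theta=\tau$, the measure $\kappa$ of Lemma~\ref{lem:average} is carried by the closed set $\{R\le t+h\}$. Indeed, $R(X_\tau)\le\tau$ when $\tau$ is finite.
\end{enumerate}

\begin{lem}\label{lem:main}
Under \eqref{eq:setting} and \eqref{eq:sigma}, $u=v$ on $[0,\infty)\times\R$.
\end{lem}

\begin{proof}
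Fix $T,\eps>0$. Choose $c$ and an integer $N\ge2$ such that $|u(t,x)|+|v(s,x)|\le c(1+x^2)^{N-1}$ for $t\le T$ and $s\le T+3$. On $[0,T)\times\R$ define
\begin{equation}\label{eq:psi}
\psi(t,x):=\frac{e^{Kt}(1+x^2)^N}{T-t},\qquad K:=2N^2\sup_{x\in\R}\frac{\sigma^2(x)}{1+x^2}.
\end{equation}
Then $\partial_t\psi>K\psi\ge\frac12\sigma^2\partial_{xx}\psi$. Thus $\psi$ is strictly increasing in $t$, and $\Lop\psi>0$. For $0<h\le1$, let
\begin{align*}
\Phi_+(t,x)&:=u(t,x)-\A_hv(t+2h,x)-\eps\psi(t,x),\\
\Phi_-(t,x)&:=\A_hv(t-2h,x)-u(t,x)-\eps\psi(t,x).
\end{align*}
It suffices to show that $\Phi_\pm\le0$ for all small $h$, since we may then let $h\to0$ and $\eps\to0$.

Both functions are negative outside $\{\eps(1+x^2)\le c(T-t)\}$, a compact subset of $[0,T)\times\R$ which does not depend on $h$. Moreover, $u$ and $v$ are continuous and agree at $t=0$, while $\psi\ge1/T$. So for small $h$ both functions are negative for $t\le3h$. If one of them takes a positive value, it therefore attains its maximum at a point $(t,x)$ with $t>3h$.

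\medskip\noindent\emph{The case of $\Phi_+$.}
Suppose that $u(t,x)=\bar u(x)$. Then $u(t-h,x)\ge u(t,x)$. Also $R(x)\le t$, so $\A_hv(t+h,x)=\A_hv(t+2h,x)$ by (b). Hence $\Phi_+(t-h,x)>\Phi_+(t,x)$, which is impossible.

So $u(t,x)>\bar u(x)$. Take $(a,p,q)\in\Jet^+\A_hv(t+2h,x)$ from Lemma~\ref{lem:average}. As $(t,x)$ maximises $\Phi_+$,
\[
(a,p,q)+\eps\,(\partial_t\psi,\partial_x\psi,\partial_{xx}\psi)(t,x)\ \in\ \Jet^+u(t,x).
\]
Since $a=\frac12\sigma^2(x)q$, \eqref{eq:sub} gives $\Lop\psi(t,x)\le0$, a contradiction.

\medskip\noindent\emph{The case of $\Phi_-$.}
Suppose that $R(x)<t$. Then $u(R(x),x)=\bar u(x)\le u(t,x)$, and $\A_hv$ is non-increasing in time. Hence $\Phi_-(R(x),x)>\Phi_-(t,x)$, which is impossible.

So $R(x)\ge t>(t-2h)+h$. By (a) and (c), Lemma~\ref{lem:average} provides $(a,p,q)\in\Jet^-\A_hv(t-2h,x)$ with $a=\frac12\sigma^2(x)q$. As $(t,x)$ maximises $\Phi_-$,
\[
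(a,p,q)-\eps\,(\partial_t\psi,\partial_x\psi,\partial_{xx}\psi)(t,x)\ \in\ \Jet^-u(t,x).
\]
Now \eqref{eq:super} gives $\Lop\psi(t,x)\le0$, again a contradiction.
\end{proof}

We can now prove the main theorem, which is Theorem~3.4 of \citet{Wang}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:setting} and \eqref{eq:sigma}. Then $\{u=\bar u\}$ is a Root's barrier, and $\tau_D$ solves \eqref{eq:SEP}. Moreover, for all $x\in\R$,
\[
u(t,x)=-\E\big|X_{t\wedge\tau_D}-x\big|\quad\text{for }t\ge0,\qquad u(t,x)\searrow\bar u(x)\quad\text{as }t\to\infty .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:main}, $u=u^\tau$ is non-increasing in $t$. Hence $\{u=\bar u\}=\{t\ge R(x)\}$ and $\tau_D=\tau$. As $t\to\infty$, $u(t,\cdot)$ decreases to a concave function $\hat u$ with $\bar u\le\hat u\le u_0$.

Suppose that the open set $\{\hat u>\bar u\}$ is non-empty, and let $I$ be one of its components. On $I$ we have $R=\infty$. So (a), (c) and Lemma~\ref{lem:average}\,i) with $h=1$ give
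\[
\partial_{xx}\A_1v(t,\cdot)=\frac{v(t+1,\cdot)-v(t-1,\cdot)}{\sigma^2}\qquad\text{on }I.
\]
Letting $t\to\infty$, we find by dominated convergence that $\hat u$ is affine on $I$. Then $I\neq\R$, because $\hat u\le u_0$ and $u_0$ tends to $-\infty$ in both directions. The function $\hat u-\bar u$ is therefore convex, positive and bounded on a bounded interval or a half-line, and vanishes at each finite endpoint. No such function exists. Thus $\hat u=\bar u$.

Finally, $\E|X_{t\wedge\tau}|=-u(t,0)\le-\bar u(0)$, so the martingale $X_{t\wedge\tau}$ converges almost surely, to $X_\tau$. For $\varphi\in C_c^\infty(\R)$, \eqref{eq:law} gives
\[
\E\,\varphi(X_\tau)=-\frac12\lim_{t\to\infty}\int_\R\varphi''(x)\,u(t,x)\,\dif x=-\frac12\int_\R\varphi''(x)\,\bar u(x)\,\dif x=\int_\R\varphi\,\dif\mu .\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:finite}
The time $\tau_D$ is almost surely finite whenever \eqref{eq:SEP} has a finite solution at all, and always when $\sigma$ has no zeros. To see this, let $Z:=\{\sigma=0\}$. Started in $Z$, the process is constant and $\tau_D=0$. Started outside $Z$, it does not reach $Z$ in finite time, because for $z\in Z$ the Lipschitz condition makes $X-z$ a multiple of a stochastic exponential. So a finite embedding forces $\mu(Z)=\nu(Z)$. On $\{\tau_D=\infty\}$ the process converges, hence has finite quadratic variation, and its limit lies in $Z$. It follows that $\pb[\tau_D=\infty]=\mu(Z)-\nu(Z)$.

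Our convention on infinite times cannot be dropped. The data $\sigma(x)=x$, $\nu=\delta_1$, $\mu=\delta_0$ and $C=1$ satisfy \eqref{eq:setting} and \eqref{eq:sigma}, yet $X$ reaches $0$ only in the limit.
\end{rmk}

\section{Minimality of the embedding}\label{sec:minimal}

For $C=C^*$, no earlier embedding can accumulate less local time than $\tau_D$. This gives Theorem~4.6 of \citet{Wang}.

\begin{thm}\label{thm:minimal}
Assume \eqref{eq:setting} and \eqref{eq:sigma} with $C=C^*$. Then $\tau_D$ is a minimal solution to \eqref{eq:SEP}.
\end{thm}

\begin{proof}
Let $\theta\le\tau_D$ be a stopping time with $X_\theta\sim\mu$. By \eqref{eq:tanaka} we have $u^\theta\ge u^{\tau_D}\ge\bar u$, so $u^\theta(t,\cdot)$ decreases to a concave function $w$ with $\bar u\le w\le u_0$. Since $X_{t\wedge\theta}\to X_\theta$, \eqref{eq:law} gives $w''=-2\mu=\bar u''$. Thus $w-\bar u$ is affine and non-negative, hence constant. The constant is at most $\inf(u_0-\bar u)=C-C^*=0$. Therefore
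\[
\E[L^x_\theta]=u_0(x)-\bar u(x)=\E[L^x_{\tau_D}]\qquad\text{for all }x,
\]
and by the occupation formula
\[
\E\int_\theta^{\tau_D}\sigma^2(X_s)\,\dif s=\int_\R\E\big[L^x_{\tau_D}-L^x_\theta\big]\,\dif x=0 .
\]
For $0<s<\tau_D$ we have $R(X_s)>s$, so $\sigma(X_s)>0$ by (a). Hence $\theta=\tau_D$ almost surely.
\end{proof}

\section{The multi-marginal problem}\label{sec:multi}

The same method gives Theorems~6.2 and~6.7\,i) of \citet{Wang}, which extend the construction of \citet{COT}. The obstacle now depends on time, so we shift the barrier instead of the potential.

Let $\mu_0=\nu,\mu_1,\dots,\mu_n$ be integrable probability distributions. Put $U_0:=\U^\nu$ and, for $k\ge1$,
\[
U_k:=\U^{\mu_k}-\sup\nolimits_\R\,(\U^{\mu_k}-U_{k-1}),\qquad g_k:=U_{k-1}-U_k .
\]
Each $g_k$ is bounded and has infimum $0$. Assume that $\sigma$ is Lipschitz, and positive wherever some $g_k$ is positive. Starting from $u_0(t,\cdot):=U_0$ and $\tau_0:=0$, let $u_k$ be the viscosity solution with initial datum $U_0$ and obstacle $u_{k-1}-g_k$. Define
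\[
B_k:=\{u_k=u_{k-1}-g_k\},\qquad\tau_k:=\inf\{t\ge\tau_{k-1}:(t,X_t)\in B_k\}.
\]

\begin{thm}
For each $k\ge1$, the set $B_k$ is a Root's barrier, $X_{\tau_k}\sim\mu_k$, $u_k=u^{\tau_k}$, and $u_k(t,\cdot)\searrow U_k$ as $t\to\infty$. Moreover, the sequence is minimal: if stopping times $\theta_1\le\dots\le\theta_n$ satisfy $\theta_k\le\tau_k$ and $X_{\theta_k}\sim\mu_k$ for all $k$, then $\theta_k=\tau_k$ almost surely for all $k$.
\end{thm}

\begin{proof}
We argue by induction. Write $u:=u_k$, $g:=g_k$ and $f:=u_{k-1}$, and suppose that $f=u^{\tau_{k-1}}$ decreases to $U_{k-1}$. Let $R(x):=\inf\{t\ge0:(t,x)\in B_k\}$ and, for $r\in\R$,
\[
\rho_r:=\inf\{t\ge\tau_{k-1}:t\ge R(X_t)+r\}.
\]
As before, $R$ is lower semi-continuous and (a) holds. By \eqref{eq:tanaka},
\[
(u^{\rho_r}-f)(t,x)=-\E\big[L^x_{t\wedge\rho_r}-L^x_{t\wedge\tau_{k-1}}\big],
\]
which is non-increasing in $t$ and constant for $t\ge(R(x)+r)^+$.

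We claim that $u^{\rho_r}\le u\le u^{\rho_{-r}}$ for $r>0$. With $\psi$ as in \eqref{eq:psi} and $N$ large, let
\[
\Phi_+:=(u-f)-(u^{\rho_{-r}}-f)-\eps\psi,\qquad \Phi_-:=(u^{\rho_r}-f)-(u-f)-\eps\psi .
\]
Suppose that one of these takes a positive value. Its maximisers then form a non-empty compact subset of $(0,T)\times\R$. Recall that $u-f\ge-g$, with equality on $B_k$. A maximiser $(t,x)$ of $\Phi_+$ lies outside $B_k$, since otherwise $\Phi_+((t-r)^+,x)>\Phi_+(t,x)$. A maximiser of $\Phi_-$ satisfies $t\le R(x)$, since otherwise $\Phi_-(R(x),x)>\Phi_-(t,x)$. It therefore lies in the open set $G:=\{t<R(x)+r/2,\ \sigma(x)>0\}$.

Now replace $u^{\rho_{\mp r}}$ by $\A_hu^{\rho_{\mp r}}$ in $\Phi_\pm$. As $h\to0$, the new functions converge locally uniformly to the old ones, and they are negative outside a fixed compact set. So for small $h<r/2$ there is a new maximiser $(t,x)$ with $t>h$, which lies outside $B_k$ in the first case and in $G$ in the second. In the second case, the measure $\kappa$ for $\theta=\rho_r$ is carried by $\{R+r\le t+h\}$, so it vanishes near $x$. In either case Lemma~\ref{lem:average} gives $\Lop\psi(t,x)\le0$, exactly as in Lemma~\ref{lem:main}. This contradiction shows that $\Phi_\pm\le0$, and the claim follows on letting $\eps\to0$.

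As $r\uparrow0$, we have $\rho_r\to\rho_0$ by the lower semi-continuity of $R$. The same holds almost surely as $r\downarrow0$. Indeed, on $\{\rho_0<\infty\}$ the strong Markov property shows that $X$ returns to $X_{\rho_0}$ at times $s>\rho_0$ arbitrarily close to $\rho_0$, and $\rho_r\le s$ once $r\le s-\rho_0$. By the claim and dominated convergence, $u=u^{\rho_0}$. Hence $u-f$ is non-increasing in $t$, $B_k=\{t\ge R(x)\}$ and $\tau_k=\rho_0$.

Since $f-g\le u\le f$, the limit $\hat u$ of $u(t,\cdot)$ satisfies $U_k\le\hat u\le U_{k-1}$. Where $\hat u>U_k$ we have $u-f\ge\hat u-U_{k-1}>-g$ at all times, so $R=\infty$ there. The last two paragraphs of the proof of Theorem~\ref{thm:main} now apply, with $(U_{k-1},U_k)$ in place of $(u_0,\bar u)$. They give $\hat u=U_k$ and $X_{\tau_k}\sim\mu_k$.

For minimality, put $\theta_0:=0$ and suppose that $\theta_{k-1}=\tau_{k-1}$. Then $\tau_{k-1}\le\theta_k\le\tau_k$, so the limit of $u^{\theta_k}(t,\cdot)$ lies between $U_k$ and $U_{k-1}$. As $\inf g_k=0$, the proof of Theorem~\ref{thm:minimal} shows that this limit is $U_k$, and that $\E\int_{\theta_k}^{\tau_k}\sigma^2(X_s)\,\dif s=0$. Since $\sigma(X_s)>0$ for $\tau_{k-1}\le s<\tau_k$, we conclude that $\theta_k=\tau_k$.
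\end{proof}

\end{document}
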